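\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem*{ThmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fP}{\mathfrak P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\val}{val}
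\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Heegner points on curves of minimal level]{Non-torsion Heegner points on Hijikata--Pizer--Shemanske curves of minimal level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a modular abelian variety of level $N$ over a totally real field, and let $\chi$ be a ring class character of conductor $c$ of a CM extension $K$, with root number $-1$. We prove that $A$ is uniformized by a Hijikata--Pizer--Shemanske curve of level exactly $N$ carrying a Heegner point of conductor exactly $c$ whose $\chi$-component is non-zero if and only if $L'(A/K,\chi,1)\neq0$. There is no condition on the ramification, and neither $N$ nor $c$ can be lowered. This extends a theorem of Longo, Rotger and de Vera-Piquero and proves their conjecture in a sharp form.
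\end{abstract}

\maketitle

\section*{Introduction}

In applications to the Birch and Swinnerton-Dyer conjecture one wants a Heegner point which lies on a curve of the smallest possible level, is defined over the smallest possible ring class field, and detects the derivative of the $L$-function. We show that these three demands can always be met together.

Here is a case which shows the difficulty. Let $E/\Q$ have conductor exactly divisible by $3^4$, let $3$ be inert in the imaginary quadratic field $K$, and let $\chi$ be a ring class character whose conductor $c$ is exactly divisible by $3$. Suppose that the root numbers select a quaternion algebra split at $3$. The order of conductor $3$ in $K_3$ does not embed in an Eichler order of level $3^4$, so the usual curve has no Heegner points of conductor $c$. This is one of the cases left open by Longo, Rotger and de Vera-Piquero \cite{LRV}. There is also a second difficulty: even when Heegner points of conductor $c$ exist, all of them may have trivial $\chi$-component for local reasons (Example \ref{ex:vanish}). One is led to the following.

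\begin{question}
Given a modular abelian variety $A$ of level $N$ and a ring class character $\chi$ of conductor $c$, is there a Shimura curve of level $N$ with a Heegner point of conductor $c$ whose image in $A$ detects $L'(A/K,\chi,1)$?
\end{question}

We fix some notation. Let $F$ be a totally real field and $f$ a Hilbert newform of parallel weight $2$, trivial central character and level $N$. Let $A/F$ be a simple abelian variety attached to $f$; we call it a modular abelian variety of level $N$, and identify $M=\End_F(A)\otimes\Q$ with the Hecke field of $f$ inside $\C$. Elliptic curves over $\Q$ of conductor $N$ are the main example. Let $K/F$ be a totally imaginary quadratic extension, with character $\eta_K$. For an ideal $c$ of $\cO_F$ put $\cO_c=\cO_F+c\cO_K$, let $H_c$ be the ring class field, and let $G_c$ be the quotient of $\Gal(H_c/K)=\Pic(\cO_c)$ by the image of $\Pic(\cO_F)$. Let $\chi$ be a character of $G_c$ of conductor exactly $c$, and assume that
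\[
\varepsilon(A/K,\chi)=-1.
\]
The places $v$ with $\varepsilon_v(A/K,\chi)\neq\eta_{K,v}(-1)$ are then odd in number and include the real ones. Let $B$ be the quaternion algebra ramified at all of them except one real place, and fix an embedding $K\subset B$.

The \emph{level} of an order $\cR\subset B$ is its reduced discriminant. We call $\cR$ a \emph{Hijikata--Pizer--Shemanske order}, or HPS order, if each completion $\cR_v$ contains the maximal order of a quadratic \'etale subalgebra $L_v$ of $B_v$. These are the orders used in \cite{LRV}, following \cite{HPS1}, with one addition: we allow $L_v$ to be ramified when $B_v$ is split. This addition cannot be avoided (Example \ref{ex:ramified}). We write $X_\cR$ for the Shimura curve of $\cR$.

Section \ref{sec:orders} describes these orders through their dual lattices. Section \ref{sec:fixed} determines which vectors are fixed by certain unit groups, and Section \ref{sec:test} produces the optimal embeddings. Section \ref{sec:appl} deduces the main result.

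\begin{ThmA}
Let $A$, $K$ and $\chi$ be as above, with $\varepsilon(A/K,\chi)=-1$. There exist an HPS order $\cR\subset B$ of level exactly $N$, a Heegner point $P\in X_\cR(H_c)$ of conductor exactly $c$, and a non-constant parametrization $\varphi:X_\cR\to A$ with the following properties.
\begin{enumerate}
\item The element $P_\chi(\varphi)=\sum_{\sigma\in G_c}\varphi(P)^\sigma\otimes\chi(\sigma)$ of $A(H_c)\otimes_M\C$ is non-zero if and only if $L'(A/K,\chi,1)\neq0$.
\item If $L'(A/K,\chi,1)\neq0$ and $A$ does not acquire CM over a totally imaginary quadratic extension of $F$ inside $H_c$, then $P_\chi(\varphi)$ spans the $\chi^{-1}$-eigenspace of $A(H_c)\otimes_M\C$.
\end{enumerate}
Both $N$ and $c$ are optimal. Any quaternion order whose Shimura curve uniformizes $A$ has level divisible by $N$, and any Heegner point with non-zero $\chi$-component has conductor divisible by $c$.
\end{ThmA}

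The order is determined up to local conjugacy by $N$ and the algebras $L_v$. Put $n=\val_v(N)$ and $m=\val_v(c)$. For $v\nmid2$ the rule is as follows.
\[
\begin{array}{l|l}
\text{situation at $v$}&L_v\\ \hline
K_v\text{ split, or }B_v\text{ split and }n\le 2m+1&F_v\times F_v\text{ (Eichler order)}\\
K_v\text{ a field and }n\ge 2m+2&K_v\\
B_v\text{ division and }n=2m+1&\text{the unramified field}\\
B_v\text{ division and }n=2m&\text{either ramified field}
\end{array}
\]
The first line has one exception. If $v$ is inert, $f$ is at $v$ a ramified quadratic twist of an unramified representation, and $\chi_v$ has order $2$, then $L_v$ is taken ramified. The rule at $v\mid2$ is in Proposition \ref{prop:type}. It singles out $L_v$ except in some cases with $n$ even and $n\ge4$, where it leaves finitely many candidates.

We find $\cR$ in an explicit finite family which depends only on $N$, $K$, $c$ and $B$. The average over this family of the heights of the Heegner points is an explicit positive multiple of $L'(A/K,\chi,1)$; this Gross--Zagier formula is Theorem \ref{thm:GZ}.

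Theorem A of \cite{LRV} concerns elliptic curves over $\Q$ with $2^3\nmid N$ and $3^4\nmid N$. It asserts that the set of Heegner points of conductor $c$ is non-empty, on a curve whose level is allowed to exceed $N$. Our theorem covers its missing cases. It also gives \cite[Conjecture 4.22]{LRV} for modular abelian varieties, in the variant where the level structure comes from an order, and without the primitivity and minimality hypotheses. We stress that if no bound is put on the level, a suitable curve is already provided by \cite{YZZ,CST}. Likewise, the dimension of the eigenspace in (2) follows from \cite{YZZ} and Nekov\'a\v r's theorem \cite{Nek}, whose CM hypothesis we retain. The new assertion is that level $N$ and conductor $c$ suffice simultaneously.

The proof has three steps. First, the functional equation of Godement and Jacquet turns linear relations between dual lattices of orders into linear relations between projectors onto fixed vectors. Next, we choose families of HPS orders whose duals cover a certain set evenly. The average of their projectors then does not kill the $\chi^{-1}$-eigenvector. Finally, we insert this in the Gross--Zagier formula of Cai, Shu and Tian \cite{CST}. The argument uses no model of the local representations, and so works at the primes above $2$ as well.

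We end with the relation to earlier work. The local problem is to find an order of level $n$ which meets $K_v$ in the order of conductor $m$ and whose units fix a test vector for $\chi_v$. Gross \cite{Gr} and Gross--Prasad \cite{GP} solved it for $mn=0$. File--Martin--Pitale \cite{FMP} and Cai--Shu--Tian \cite{CST} solved it when $K_v$ is split or $m\ge n$. The former treat some further ranges for special classes of representations, and observe in \cite[\S1.2]{FMP} that no Eichler order is available once $n$ is large compared with $m$. For $0<m<n$ and $K_v$ a field, \cite{CST} uses the $K_v^\times$-eigenvector and Hu--Nelson \cite{HN} use minimal vectors, in place of vectors fixed by an order of level $n$. Vatsal \cite{Va} and Hu--Shu--Yin \cite{HSY} study translates of the newvector in particular cases. Heegner points for Cartan orders, and at additive primes ramified in $K$, are studied in \cite{KP1,KP2,CCL}. The use of the Godement--Jacquet equation to relate conductors to congruence subgroups goes back to the theory of non-abelian Gauss sums \cite{BF}, and our choice of families was guided by the coadjoint orbit picture of \cite{HN}.

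\section{Shimura curves and quaternion orders}\label{sec:orders}

\subsection{Shimura curves}\label{ss:curves}
We follow \cite[Chapters 1 and 3]{YZZ}. For $U\subset\hat B^\times$ open and compact, let $X_U/F$ be the compactified Shimura curve and $J_U$ its Jacobian, and write $X_\cR$ when $U=\hat\cR^\times$. The space
\[
\pi_A=\varinjlim_U\Hom(J_U,A)\otimes\Q
\]
is a representation of $\hat B^\times/\hat F^\times$ over $M$, and $\pi_A\otimes_M\C=\bigotimes_v\pi_v$ is the Jacquet--Langlands transfer of the finite part of the representation generated by $f$. A \emph{parametrization} $X_U\to A$ is a morphism sending the Hodge class to a torsion point. Up to rational multiples, parametrizations are the $U$-fixed vectors of $\pi_A$.

Let $z$ be the point of the upper half plane fixed by $K^\times$, and let $P=[z,1]$. The image of $P$ on $X_\cR$ is a \emph{Heegner point of conductor $c'$}, where $\cR\cap K=\cO_{c'}$; it is defined over $H_{c'}$. All Heegner points on $X_\cR$ arise in this way after conjugating $\hat\cR$ in $\hat B^\times$. We may therefore keep $K\subset B$ fixed and vary the order.

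\subsection{Local orders}
From here to the end of Section \ref{sec:test} the notation is local. Thus $F$ is a finite extension of $\Q_p$, with integers $\cO$, uniformizer $\varpi$, valuation $\val$ and residue field of order $q$, and $B$ is a quaternion algebra over $F$. For any $\cO$-submodule $\Lambda\subset B$, of any rank, put
\[
\Lambda^\sharp=\{\xi\in B:\trd(\xi\Lambda)\subset\cO\}.
\]
The \emph{level} $\ell(R)$ of an order $R$ is now the valuation of its reduced discriminant. Passing to a suborder of index $q^i$ raises the level by $i$.

\begin{lemma}\label{lem:norm}
If $\xi\in R^\sharp$, then $\val\nrd\xi\ge-\ell(R)$.
\end{lemma}
\begin{proof}
The bilinear form $\trd(\xi xy)$ is integral on $R$. Left multiplication by $\xi$ has determinant $(\nrd\xi)^2$, so the determinant of this form has valuation $2\val\nrd\xi+2\ell(R)$.
\end{proof}

Let $L\subset B$ be a quadratic field, and $L^\perp$ its orthogonal complement for the trace form. There is a hereditary order $\fA=\fA(L)$ normalized by all non-zero elements of $L$ and of $L^\perp$, with $\fA\cap L=\cO_L$. If $B$ is a division algebra it is the maximal order. If $B=\End_F(L)$ it is the stabilizer of the chain of fractional ideals of $L$. Its level $\delta$ is $0$ if $B$ is split and $L$ is unramified, and is $1$ otherwise. Let $\fP$ be its radical, and for $i\in\Z$ put
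\[
\fA_i=\fP^i\quad\text{if }\delta=1,\qquad \fA_i=\varpi^{\lceil i/2\rceil}\fA\quad\text{if }\delta=0.
\]
In both cases $\fA_1=\fP$ and
\[
\fA_i\fA_j\subset\fA_{i+j},\qquad\varpi\fA_i=\fA_{i+2},\qquad\fA_i^\sharp=\fA_{-1-i},\qquad\trd(\fA_i)=\varpi^{\lceil i/2\rceil}\cO.
\]
An element $x\in\fA_i$ has $\val\nrd x\ge i$, and in case of equality $x\fA_j=\fA_{i+j}$ for all $j$. An element $x$ which normalizes $\fA$ lies in $\fA_{\val\nrd x}$.

For $\nu\ge1$ put
\[
R_\nu(L)=\cO_L+\fA_{\nu-1}.
\]
For $B$ a division algebra these are the orders of \cite{HPS1}, and for $\delta=0$ they are the non-split Cartan orders. Computing the index in $\fA$ shows that $R_\nu(L)$ has level $\nu$, unless $L$ is unramified and $\nu\not\equiv\delta\pmod 2$, when it has level $\nu-1$.

\begin{lemma}\label{lem:dual}
Let $\nu\ge1$.
\begin{enumerate}
\item $R_\nu(L)^\sharp=\{\zeta\in\cO_L^\sharp:\val\nrd\zeta\ge-\nu\}$.
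\item An order of level $\nu$ which contains $\cO_L$ is equal to $R_\nu(L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $R_\nu(L)^\sharp=\cO_L^\sharp\cap\fA_{-\nu}$, which gives one inclusion in (1). Since $\cO_L$ is a direct summand of the $\cO$-module $\fA$, we have $\cO_L^\sharp=\fA_{-1}+L^\perp$. Write an element of the right side of (1) as $\zeta=\alpha+\beta$ accordingly. If $\beta\in\fA_{-1}$, then $\zeta\in\fA_{-\nu}$. Otherwise $i=\val\nrd\beta\le-2$ and $\beta^{-1}\alpha\in\fA_{-i-1}\subset\fP$. Then $i=\val\nrd\zeta\ge-\nu$, and again $\zeta\in\fA_{-\nu}$.

If $R$ is as in (2), then $R^\sharp\subset R_\nu(L)^\sharp$ by (1) and Lemma \ref{lem:norm}. So $R$ contains $R_\nu(L)$, whose level is at most $\nu$, and equality follows.
\end{proof}

\begin{defn}
Let $L$ be a quadratic \'etale $F$-algebra. An order is an HPS order \emph{of type $(L,\nu)$} if it has level $\nu$ and contains a subring isomorphic to $\cO_L$.
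\end{defn}

The type determines the conjugacy class. For $L$ a field and $\nu\ge1$ this is Lemma \ref{lem:dual}(2). For $L=F\times F$ the order contains a non-trivial idempotent, so it is an Eichler order.

\section{Fixed vectors and the Godement--Jacquet functional equation}\label{sec:fixed}

Let $\pi$ be an irreducible smooth unitary representation of $B^\times/F^\times$, of infinite dimension if $B$ is split. Its local factors and its conductor exponent $n$ are by definition those of its transfer to $\GL_2(F)$. For an order $R$, let $e_R$ be the orthogonal projector onto $\pi^{R^\times}$, and put
\[
\gamma(R)=\vol(R^\times)/\vol(R),
\]
for an additive Haar measure. If $R$ is a local ring with the same residue field as $F$, then $\gamma(R)=1-q^{-1}$. Finally put
\[
\Omega=\{\xi\in B:\val\nrd\xi=-n\}.
\]

\subsection{Relations between projectors}

\begin{prop}\label{prop:key}
Assume $n\ge2$. Let $R_1,\dots,R_k$ be orders and $a_1,\dots,a_k\in\C$. If the function $\sum a_i\one_{R_i^\sharp}$ vanishes on $\Omega$, then $\sum a_i\gamma(R_i)e_{R_i}=0$.
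\end{prop}
\begin{proof}
Let $\psi$ be an additive character of $F$ of conductor $\cO$. For a Schwartz function $\Phi$ on $B$ and a matrix coefficient $g$ of $\pi$, put $\check g(x)=g(x^{-1})$ and
\[
\hat\Phi(\xi)=\int_B\Phi(x)\psi(\trd(x\xi))\,dx,\qquad Z(\Phi,s,g)=\int_{B^\times}\Phi(x)g(x)|\nrd x|^{s+1/2}\,d^\times x,
\]
with $dx$ self-dual. Since $n\ge2$ and the central character is trivial, $L(s,\pi)=1$. By \cite[Theorem 3.3]{GJ} and \cite[\S\S13--15]{JL}, the integrals $Z$ converge for large $\mathrm{Re}(s)$ to Laurent polynomials in $q^{-s}$, and
\[
Z(\hat\Phi,1-s,\check g)=Cq^{-ns}Z(\Phi,s,g)
\]
with a constant $C\neq0$. Comparing the coefficients of $q^{-ns}$ gives
\[
q^{3n/2}\int_\Omega\hat\Phi(\xi)\check g(\xi)\,d^\times\xi=C\int_{\val\nrd x=0}\Phi(x)g(x)\,d^\times x.
\]
Take $\Phi=\sum a_i\vol(R_i)^{-1}\one_{R_i}$. Then $\hat\Phi=\sum a_i\one_{R_i^\sharp}$, so the left side is zero. The elements of $R_i$ of unit norm form $R_i^\times$, and on the set $\val\nrd x=0$ the measures $dx$ and $d^\times x$ are proportional. Hence all matrix coefficients of $\sum a_i\gamma(R_i)e_{R_i}$ vanish.
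\end{proof}

In particular, for $n\ge2$, two orders whose duals have the same intersection with $\Omega$ have the same fixed vectors.

\subsection{Fixed vectors}

\begin{corol}\label{cor:level}
For any $n$, if $\pi^{R^\times}\neq0$ then $\ell(R)\ge n$.
\end{corol}
\begin{proof}
If $n\ge2$, then $R^\sharp$ meets $\Omega$ by Proposition \ref{prop:key}, and we apply Lemma \ref{lem:norm}. If $n\le1$ it suffices to note that $\ell(R)=0$ forces $R\simeq \mathrm M_2(\cO)$, and then $\pi$ is unramified.
\end{proof}

For a quadratic field $L\subset B$ and $r\ge0$, define the order
\[
S_r(L)=\cO+\varpi^rR_\nu(L),\qquad\nu=\max(n-2r,1).
\]
The case $r=0$ of the next result is due to Gross and Prasad \cite{Gr,GP}.

\begin{corol}\label{cor:inv}
Assume $n\ge2$. Every vector fixed by $(\cO+\varpi^r\cO_L)^\times$ is fixed by $S_r(L)^\times$. If there is such a non-zero vector and $n>2r$, then $R_\nu(L)$ has level $\nu$.
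\end{corol}
\begin{proof}
For $j\ge\nu$ let $S^{(j)}=\cO+\varpi^rR_j(L)$. If $\xi\in\Omega$, then $\val\nrd(\varpi^r\xi)=2r-n\ge-j$. So Lemma \ref{lem:dual}(1) gives
\[
(S^{(j)})^\sharp\cap\Omega=\{\xi\in\Omega:\trd\xi\in\cO,\ \varpi^r\xi\in\cO_L^\sharp\}.
\]
This set does not depend on $j$, and hence neither do the fixed vectors. For $j\ge2$ the unit group of $S^{(j)}$ is $(\cO+\varpi^r\cO_L)^\times(1+\varpi^r\fA_{j-1})$. As $\pi$ is smooth, the first claim follows by taking $j$ large.

If there is a non-zero fixed vector, the displayed set contains some $\xi$. For $n>2r$, the element $\varpi^r\xi\in R_\nu(L)^\sharp$ has norm of valuation $-\nu$, and Lemma \ref{lem:norm} gives the second claim.
\end{proof}

\section{Optimal embeddings and test vectors}\label{sec:test}

Let $K\subset B$ be a quadratic field and $\cO_m=\cO+\varpi^m\cO_K$. Let $\chi$ be a character of $K^\times/F^\times$ of conductor $m$, so that $m$ is least with $\chi(\cO_m^\times)=1$. Put $\varepsilon(B)=1$ if $B$ is split and $\varepsilon(B)=-1$ otherwise. By the theorem of Tunnell and Saito \cite{Tu2,Sa}, $\chi^{-1}$ occurs in $\pi$ at most once, and it occurs exactly when the Rankin--Selberg root number satisfies
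\begin{equation}\label{eq:TS}
\varepsilon(1/2,\pi,\chi)=\eta_K(-1)\varepsilon(B).
\end{equation}
Throughout this section we assume \eqref{eq:TS}, and also $n\ge2$ and $m\ge1$. Let $w$ be a unit vector on which $K^\times$ acts by $\chi^{-1}$, and put
\[
\lambda(R)=\langle e_Rw,w\rangle=\|e_Rw\|^2.
\]
Thus $R^\times$ fixes a test vector if and only if $\lambda(R)\neq0$. If $R\supset\cO_{m-1}$, then $\lambda(R)=0$, because $\chi$ is non-trivial on $\cO_{m-1}^\times$. So if $R\supset\cO_m$ and $\lambda(R)\ne0$, the embedding is automatically optimal: $R\cap K=\cO_m$.

Let $\iota=[K^\times:F^\times\cO_m^\times]$. This is $(q+1)q^{m-1}$ if $K$ is unramified and $2q^m$ if $K$ is ramified.

\begin{thm}\label{thm:local}
There is an explicit finite set of HPS orders of level $n$ containing $\cO_m$, with a probability measure depending only on $K\subset B$, $n$ and $m$, such that
\[
\EE\bigl[\gamma(R)\lambda(R)\bigr]=\kappa\,\frac{1-q^{-1}}{\iota},\qquad
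\kappa=\begin{cases}
2&\text{if $n>2m$ and $K$ is ramified},\\
1+q^{-1}&\text{if $n>2m$ and $K$ is unramified},\\
q+1&\text{if $n\le2m$ and $B$ is a division algebra},\\
1&\text{if $n\le2m$ and $B$ is split}.
\end{cases}
\]
In particular, some HPS order $R$ of level $n$ satisfies $R\cap K=\cO_m$ and $\lambda(R)\neq0$.
\end{thm}

The proof occupies the next three subsections.

\subsection{The case $n>2m$}\label{ss:large}
The following construction will be used for several fields. Let $L\subset B$ be a quadratic field and $\fA=\fA(L)$. Let $r\ge0$ be such that $\nu=n-2r\ge1$ and $R_\nu(L)$ has level $\nu$. If $\nu\ge2$, choose $y_0$ with $\cO_L=\cO[y_0]$, taking a uniformizer if $L$ is ramified. If $\nu=1$, then $\delta=1$, and we choose $y_0\in\fA$ with characteristic polynomial separable modulo $\varpi$. Give
\[
Y=y_0+\fA_\nu\subset R_\nu(L)
\]
the uniform probability measure. For $y\in Y$ and $0\le i\le r$ put $L_y=F[y]$ and
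\[
R(y,i)=S_r(L)+\cO\varpi^{r-i}y=\cO+\varpi^{r-i}\bigl(\cO[y]+\varpi^iR_\nu(L)\bigr).
\]
These are orders, and only finitely many of them are distinct.

\begin{lemma}\label{lem:family}
The order $\cO[y]+\varpi^iR_\nu(L)$ has type $(L_y,\nu+2i)$. In particular $R(y,r)$ has type $(L_y,n)$. If $\nu\ge2$, then $L_y$ is a field, ramified if and only if $L$ is. If $\nu=1$, then $L_y$ is split when $B$ is split, and is the unramified field otherwise. Moreover
\[
\EE_{y\in Y}\bigl[\gamma(R(y,i))\,e_{R(y,i)}\bigr]=q^{-i}\gamma(S_r(L))\,e_{S_r(L)}.
\]
\end{lemma}
\begin{proof}
If $\nu\ge2$ and $L$ is ramified, then $y\in y_0(1+\fP)$, so the characteristic polynomial of $y$ is Eisenstein. In the other cases it is congruent to that of $y_0$ modulo $\varpi$, hence separable modulo $\varpi$. For $\nu=1$ it splits exactly when $\fA/\fP$ is a product of two fields, that is, when $B$ is split. In all cases $\cO[y]$ is the maximal order of $L_y$, so it is a direct summand of the $\cO$-module $R_\nu(L)$. Therefore $\cO[y]+\varpi^iR_\nu(L)$ has index $q^{2i}$ in $R_\nu(L)$, which gives its level.

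Now let $\xi\in\Omega$. If $\xi\notin S_r(L)^\sharp$, then $\xi$ lies in no $R(y,i)^\sharp$. Otherwise $\zeta=\varpi^r\xi$ lies in $R_\nu(L)^\sharp\subset\fA_{-\nu}$ and has $\val\nrd\zeta=-\nu$. Hence $\zeta\fA_\nu=\fA$, and $y\mapsto\trd(\zeta y)$ is an affine surjection $Y\to\cO$. We have $\xi\in R(y,i)^\sharp$ if and only if $\trd(\zeta y)\in\varpi^i\cO$, and this has probability $q^{-i}$. Thus $\EE_y\one_{R(y,i)^\sharp}=q^{-i}\one_{S_r(L)^\sharp}$ on $\Omega$, and Proposition \ref{prop:key} applies.
\end{proof}

Suppose that $n>2m$. By Corollary \ref{cor:inv}, $w$ is fixed by $S_m(K)^\times$, and Lemma \ref{lem:family} applies with $L=K$ and $i=r=m$. The orders $R(y,m)$ contain $\cO_m$, and the average of $\gamma\lambda$ over them is $q^{-m}(1-q^{-1})$. Since $\kappa=q^{-m}\iota$, this proves Theorem \ref{thm:local} for $n>2m$.

\subsection{The division case with $n\le2m$}\label{ss:division}
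Here $\fA$ is the maximal order and $\Omega\subset\fP^{-n}$. So the duals of the orders $\cO+\fP^j$ with $j\ge n-1$ all have the same intersection with $\Omega$. It follows that $(\cO+\fP^{n-1})^\times$ acts trivially on $\pi$, and hence that $\cO_{m-1}\not\subset\cO+\fP^{n-1}$. But $\cO_{m-1}$ lies in $\cO+\fP^{2m-2}$, and even in $\cO+\fP^{2m-1}$ if $K$ is ramified. Therefore $K$ is unramified and $n=2m$.

Choose any ramified quadratic field $L\subset B$. The order $S_{m-1}(L)=\cO+\fP^{2m-1}$ contains $\cO_m$, and its units fix $w$. Lemma \ref{lem:family} with $i=r=m-1$ gives a family for which the average of $\gamma\lambda$ is $q^{1-m}(1-q^{-1})$. This is the assertion with $\kappa=q+1$.

\subsection{The split case with $n\le2m$}\label{ss:split}
View the Bruhat--Tits tree of $B^\times$ as a metric space with edges of length $1$. A hereditary order $\fA$ corresponds to a point $o$, which is a vertex if $\delta=0$ and the midpoint of an edge if $\delta=1$. For vertices $x,x'$ let $R_{x,x'}$ be the intersection of their maximal orders, an Eichler order of level $\dist(x,x')$. Put $\Omega_0=\{\xi\in\Omega:\trd\xi\in\cO\}$.

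\begin{lemma}\label{lem:tree}
\begin{enumerate}
\item For $i\ge0$, $(\cO+\fA_i)^\sharp\cap\Omega=\{\xi\in\Omega_0:\dist(o,\xi o)\le i+1-n\}$.
\item If $\dist(x,x')=n$, then $R_{x,x'}^\sharp\cap\Omega=\{\xi\in\Omega_0:\xi x=x'\}$. These $\xi$ interchange $x$ and $x'$.
\item Every $\xi\in\Omega_0$ fixes a point of the tree.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) It suffices to show that for $g\in B^\times$ the largest $j$ with $g\in\fA_j$ is $\val\nrd g-\dist(o,go)$. The truth of this is unaffected by multiplying $g$ on either side by an element normalizing $\fA$. By the Cartan or Iwahori--Bruhat decomposition we may thus take $\fA$ standard and $g$ diagonal, with entries $1$ and $\varpi^k$ in some order, where $k\ge0$. Then $g\in\fA\smallsetminus\fP$ and $\dist(o,go)=k$, as required.

(2) Represent $x$ and $x'$ by the lattices of columns $\cO\oplus\cO$ and $\varpi^{-n}\cO\oplus\cO$. Then
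\[
R_{x,x'}=\begin{pmatrix}\cO&\cO\\ \varpi^n\cO&\cO\end{pmatrix},\qquad R_{x,x'}^\sharp=\begin{pmatrix}\cO&\varpi^{-n}\cO\\ \cO&\cO\end{pmatrix}.
\]
For $\xi\in\Omega$, comparing determinants shows that $\xi x=x'$ if and only if the first row of $\xi$ has entries in $\varpi^{-n}\cO$ and the second has entries in $\cO$. Together with $\trd\xi\in\cO$, this says that $\xi\in R_{x,x'}^\sharp$. The last claim follows by symmetry.

(3) The element $\varpi^n\xi^2$ has integral trace and unit norm, so it fixes a vertex $x$. Then $\xi$ fixes the midpoint of $[x,\xi x]$.
\end{proof}

Now take $\fA=\fA(K)$ and put $\rho=m+\delta/2$. There are $\iota$ vertices at distance $\rho$ from $o$. By Corollary \ref{cor:inv}, $w$ is fixed by the units of
\[
S=\cO+\varpi^m\fA=\cO+\fA_{2\rho-1}.
\]
The maximal order of any vertex within distance $\rho$ of $o$ contains $S$, and hence $\cO_m$.

\subsubsection*{First case: $n<2\rho$}
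The order $S'=\cO+\fA_{2\rho-2}$ contains $\cO_{m-1}$, so $\lambda(S')=0$. By Lemma \ref{lem:tree}(1), the restriction of $\one_{S^\sharp}-\one_{S'^\sharp}$ to $\Omega$ is the characteristic function of
\[
\Xi=\{\xi\in\Omega_0:\dist(o,\xi o)=2\rho-n\}.
\]
Call two segments \emph{nested} if one contains the other. Let $\cF$ be the set of pairs of vertices $(x,x')$ such that $\dist(x,o)=\rho$, $\dist(x,x')=n$, and $[x,x']$ and $[x,o]$ are nested. For such a pair $\dist(o,x')=|\rho-n|<\rho$, so $R_{x,x'}\supset\cO_m$. Given $x$, the possible $x'$ depend only on $[o,x]$ truncated at distance $\rho-n/2$ from $o$. Their number $b$ is independent of $x$, and $\#\cF=b\iota$. We claim that
\begin{equation}\label{eq:cover}
\sum_{(x,x')\in\cF}\one_{R_{x,x'}^\sharp}=b\,\one_\Xi\quad\text{on }\Omega.
\end{equation}

Let $(x,x')\in\cF$ and $\xi\in R_{x,x'}^\sharp\cap\Omega$. The midpoint $z$ of $[x,x']$ is at distance $\rho-n/2>0$ from $o$, and the direction from $z$ to $o$ is the direction from $z$ to $x'$. Since $\xi$ interchanges $x$ and $x'$, it fixes $z$ and moves this direction. So $z$ is the midpoint of $[o,\xi o]$, and $\xi\in\Xi$.

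Conversely, let $\xi\in\Xi$, and let $z$ be its fixed point nearest to $o$. Then $\xi$ moves the direction from $z$ to $o$, so $z$ is the midpoint of $[o,\xi o]$ and $\dist(o,z)=\rho-n/2$. By the previous paragraph, any $(x,x')\in\cF$ with $\xi x=x'$ has midpoint $z$. Hence $\dist(z,x')=n/2$, and $[z,x']$ and $[z,o]$ are nested. There are $b$ vertices $x'$ with these two properties. For each of them, $x=\xi^{-1}x'$ lies at distance $n/2$ from $z$ in a direction different from that of $o$, so $(x,x')\in\cF$. This proves \eqref{eq:cover}.

Proposition \ref{prop:key} now gives
\[
\sum_{\cF}\gamma(R_{x,x'})\lambda(R_{x,x'})=b\bigl(\gamma(S)\lambda(S)-\gamma(S')\lambda(S')\bigr)=b(1-q^{-1}).
\]
Dividing by $b\iota$ gives the theorem, with $\kappa=1$.

\subsubsection*{Second case: $K$ unramified and $n=2m$}
Let $\cF$ be the set of pairs of vertices $(x,x')$ at distance $2m$ with midpoint $o$. It has $(q+1)q^{2m-1}$ elements. Let $\fB$ run over the hereditary orders of the $q+1$ edges at $o$, and put $S_\fB=\cO+\fB_{2m-1}\supset S$.

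By Lemma \ref{lem:tree}(1), an element $\xi\in\Omega_0$ lies in $S^\sharp$ if and only if it fixes $o$. It lies in $S_\fB^\sharp$ if and only if it fixes the edge of $\fB$ pointwise, as it cannot invert an edge when $n$ is even. If $\xi$ does not fix $o$, no pair $(x,\xi x)$ lies in $\cF$. If it does, the number of such pairs is $q^{m-1}$ times the number of edges at $o$ moved by $\xi$. Thus
\[
\sum_{\cF}\one_{R_{x,x'}^\sharp}=q^{m-1}\sum_\fB\bigl(\one_{S^\sharp}-\one_{S_\fB^\sharp}\bigr)\quad\text{on }\Omega.
\]
The group $K^\times$ permutes the edges at $o$ transitively, so $\tau=\lambda(S_\fB)\in[0,1]$ does not depend on $\fB$. Proposition \ref{prop:key} gives
\begin{equation}\label{eq:eichler}
\EE_\cF\bigl[\gamma(R_{x,x'})\lambda(R_{x,x'})\bigr]=q^{-m}(1-q^{-1})(1-\tau).
\end{equation}
Next fix $\fB$ and a ramified quadratic field $L$, embedded so that $\fA(L)=\fB$. Then $S_{m-1}(L)=S_\fB\supset\cO_m$, and Lemma \ref{lem:family} with $i=r=m-1$ gives
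\begin{equation}\label{eq:ramified}
\EE_y\bigl[\gamma(R(y,m-1))\lambda(R(y,m-1))\bigr]=q^{1-m}(1-q^{-1})\tau.
\end{equation}
Give the first family total weight $q/(q+1)$ and the second total weight $1/(q+1)$. Then $\tau$ cancels, and the average is $(1-q^{-1})/\iota$. This completes the proof of Theorem \ref{thm:local}.\qed

\subsection{The type of the order}
Call $(\pi,\chi)$ \emph{exceptional} if it falls under the last case and $\tau=1$.

\begin{lemma}\label{lem:exceptional}
Suppose that $p$ is odd or $m=1$. Then $(\pi,\chi)$ is exceptional if and only if $p$ is odd, $K$ is unramified, $\pi$ is the twist of an unramified representation by a ramified quadratic character $\mu$, and $\chi=\mu\circ\nrd$.
\end{lemma}
\begin{proof}
If $\tau=1$, then $w$ is fixed by all the groups $1+\varpi^{m-1}\fB_1$. The lattices $\fB_1$ span $\{a\in\fA:\trd a\in\varpi\cO\}$. So if $m\ge2$ and $p$ is odd, these groups and the centre generate a group containing $1+\varpi^{m-1}\fA$, hence $\cO_{m-1}^\times$. This is impossible.

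If $m=1$, they generate $\{g\in\fA^\times:\nrd g\in1+\varpi\cO\}$, which together with $\cO_K^\times$ generates $\fA^\times$. So $\fA^\times$ acts on $w$ by $\mu\circ\nrd$, for a character $\mu$ of $(\cO/\varpi)^\times$. Here $\mu^2=1$ since the centre acts trivially, and $\mu\ne1$ since $m=1$. This gives the stated conditions. Conversely, under these conditions $n=2$, $m=1$, and $w$ is the twisted spherical vector, which is fixed by $S_\fB^\times$.
\end{proof}

For a ramified quadratic field $L$, let $L'$ be the field such that $\eta_{L'}/\eta_L$ is the unramified quadratic character. The two fields have the same discriminant.

\begin{lemma}\label{lem:wild}
In the setting of \S\ref{ss:large}, let $L$ be ramified with discriminant $\varpi^d\cO$, let $\nu\ge2$, and let $y\in Y$.
\begin{enumerate}
\item If $\nu\ge2d$, then $L_y\simeq L$.
\item If $\nu<2d$ is odd, there is $y'\in y+\fA_{\nu+1}$ such that either $L_{y'}\simeq L$, or $\nu=2d-1$ and $L_{y'}\simeq L'$.
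\end{enumerate}
\end{lemma}
\begin{proof}
Let $(t_0,a_0)$ and $(t,a)$ be the trace and norm of $y_0$ and of $y$. Then
\[
t-t_0\in\varpi^{\lceil\nu/2\rceil}\cO,\qquad a-a_0\in\varpi^{\lceil(\nu+1)/2\rceil}\cO.
\]
In case (1), the polynomial $g=X^2-tX+a$ satisfies $\val_Lg(y_0)>2d$ and $\val_Lg'(y_0)=d$. By Hensel's lemma it has a root in $L$.

In case (2) we have $p=2$ and $\nu=2j+1$ with $1\le j\le d-1$. For $x\in\fA$, the element $y+\varpi^{j+1}x$ has trace and norm
\[
t+\varpi^{j+1}\trd x,\qquad a+\varpi^{j+2}\bigl(\trd(\varpi^{-1}\bar yx)+\varpi^j\nrd x\bigr).
\]
The elements $1$ and $\varpi^{-1}\bar y$ are linearly independent in $\fA^\sharp/\varpi\fA^\sharp=\fP^{-1}/\fP$. So by Hensel's lemma, every pair
\begin{equation}\label{eq:pairs}
(t',a')\in(t+\varpi^{j+1}\cO)\times(a+\varpi^{j+2}\cO)
\end{equation}
is the trace and norm of some $y'\in y+\fA_{\nu+1}$.

If $j=d-1$, take $(t',a')=(t_0,a)$. Since $\val(t_0^2-4a_0)=d$, the discriminant $t_0^2-4a$ lies in $(t_0^2-4a_0)(1+4\cO)$. Hence $L_{y'}$ is $L$ or $L'$.

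If $j\le d-2$, choose $z\in y_0^j\cO$ with $a_0(1+\nrd z)\equiv a\pmod{\varpi^{j+2}}$. This is possible because every element of the residue field is a square. The traces of $z$ and $y_0z$ lie in $\varpi^{\lfloor(j+d)/2\rfloor}\cO\subset\varpi^{j+1}\cO$. So the trace and norm of the uniformizer $y_0(1+z)$ of $L$ satisfy \eqref{eq:pairs}, and for this pair $L_{y'}\simeq L$.
\end{proof}

\begin{prop}\label{prop:type}
Let $\varpi^d\cO$ be the discriminant of $K$. There is an order $R$ of type $(L,n)$ with $R\cap K=\cO_m$ and $\lambda(R)\neq0$, where $L$ is as follows.
\begin{enumerate}
\item If $B$ is split, $n\le2m+1$ and $(\pi,\chi)$ is not exceptional, then $L=F\times F$.
\item If $B$ is a division algebra and $n=2m+1$, then $L$ is the unramified field.
\item If $n=2m$, and $B$ is a division algebra or $(\pi,\chi)$ is exceptional, then $L$ is ramified. It can be any ramified field if $p$ is odd or $m=1$.
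\item If $n\ge2m+\max(2,2d)$, then $L=K$.
\item If $2m+2\le n<2m+2d$, so that $p=2$, then $L$ is ramified. If moreover $n$ is odd, then $L=K$, unless
\[
n>2d\quad\text{and}\quad\varepsilon(1/2,\pi)\,\varepsilon(1/2,\pi\otimes\eta_K)\neq\eta_K(-1)\varepsilon(B),
\]
in which case $L=K'$.
\end{enumerate}
\end{prop}
\begin{proof}
The cases are exhaustive by \S\ref{ss:division}. Everything but the last sentence follows from the families constructed above, from \eqref{eq:eichler} and \eqref{eq:ramified}, and from Lemmas \ref{lem:family} and \ref{lem:wild}(1).

Let $n$ be odd in case (5). We descend from $S_m(K)$ one step at a time. Suppose that $L$ is ramified, $1\le r\le m$, $S_r(L)\supset\cO_m$ and $\lambda(S_r(L))\neq0$. Put $\nu=n-2r$. Lemma \ref{lem:family} with $i=1$ gives $y$ with $\lambda(R(y,1))\ne0$, and $R(y,1)=S_{r-1}(L_y)$ by Lemma \ref{lem:dual}(2). This order does not change if $y$ is moved by $\fA_{\nu+1}\subset\varpi R_\nu(L)$. So by Lemma \ref{lem:wild} we may assume that $L_y\simeq L$, except that $L_y$ may be $L'$ at the single step where $\nu=2d-1$.

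After $m$ steps we reach $R=R_n(L)$ with $\lambda(R)\neq0$ and $L\simeq K$ or $K'$. The field $K'$ can occur only if $2d-1\le n-2$. Suppose then that $n>2d$. In this case $\pi\otimes\eta_L$ has conductor $n$ \cite[Proposition 3.4]{Tu1}. Since $\pi^{\cO_L^\times}\neq0$, one of the two unramified characters of $L^\times/F^\times$ occurs in $\pi$. Twisting by the unramified quadratic character multiplies a root number of conductor $n$ by $(-1)^n=-1$. So for either character the criterion \eqref{eq:TS} reads
\[
\varepsilon(1/2,\pi)\,\varepsilon(1/2,\pi\otimes\eta_L)=\eta_L(-1)\varepsilon(B).
\]
For the same reason, this equality holds for exactly one of $K$ and $K'$.
\end{proof}

\section{Applications}\label{sec:appl}

We return to the global notation, and put $n_v=\val_v(N)$ and $m_v=\val_v(c)$.

\subsection{Gross--Zagier formula}
We first recall the formula of Cai, Shu and Tian. Let $\Sigma_1$ be the set of finite places which are non-split in $K$ and have $m_v<n_v$. Put
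\[
T=\{v\in\Sigma_1:m_v>0\},
\]
and let $c_1$ be the part of $c$ prime to $T$. In \cite[\S1.2]{CST} they construct an order $\cR_0\subset B$ of level $N$ with $\cR_0\cap K=\cO_{c_1}$, which is an Eichler order in a split algebra at each $v\mid c_1$. In particular $\cR_0$ is an HPS order.

The vectors of $\pi_A\otimes_M\C$ which are fixed by $\cR_{0,v}^\times$ for $v\notin\Sigma_1$, and on which $K_v^\times$ acts by $\chi_v^{-1}$ for $v\in\Sigma_1$, form a line \cite[Proposition 3.7]{CST}. Let $\varphi_1$ span this line. It is also fixed by $\cR_{0,v}^\times$ for $v\in\Sigma_1\smallsetminus T$, by \cite{GP} (or Corollary \ref{cor:inv} if $n_v\ge2$). Define $\varphi_2$ in the same way for $A^\vee$ and $\chi^{-1}$.

Let $\langle\ ,\ \rangle$ be the N\'eron--Tate pairing over $K$, and let $(\ ,\ )_\cR$ be $\vol(X_\cR)$ times the invariant pairing between $\pi_A$ and $\pi_{A^\vee}$. Both are normalized as in \cite{CST}, so that $(\varphi,\varphi)_\cR=\deg\varphi$ for an elliptic curve. Let $L^*(s)$ be $L(A/K,\chi,s)$ with the Euler factors removed at the primes dividing $(N,c)$, and at the primes ramified in $K$ with $n_v\ge2$. These factors are finite and non-zero at $s=1$. Finally put
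\[
C_c=\frac{(8\pi^2)^{[F:\Q]}(f,f)}{u_c^2\,\|c\|\sqrt{|D_K|}},\qquad u_c=[K^\times\cap\hat F^\times\hat\cO_c^\times:F^\times].
\]
Here $(f,f)$ is the Petersson norm at level $U_0(N)$, $\|c\|$ is the norm of $c$, and $D_K$ is the absolute discriminant of $K$. Then \cite[Theorem 1.5]{CST} states that
\begin{equation}\label{eq:CST}
2^{\#\{v\in\Sigma_1\text{ ramified in }K\}}\,(L^*)'(1)=C_{c_1}\frac{\langle P^0_\chi(\varphi_1),P^0_{\chi^{-1}}(\varphi_2)\rangle}{(\varphi_1,\varphi_2)_{\cR_0}},
\end{equation}
where $P^0_\chi=(\#G_{c_1}/\#G_c)\,P_\chi$.

For $v\in T$ we have $n_v\ge2$ and $m_v\ge1$, and \eqref{eq:TS} holds by the choice of $B$. So Theorem \ref{thm:local} applies. Consider the orders $\cR$ such that $\cR_v=\cR_{0,v}$ for $v\notin T$, and $\cR_v$ belongs to the family of that theorem for $v\in T$. They are HPS orders of level $N$ containing $\cO_c$, and we give them the product measure. Put $e_\cR=\prod_{v\in T}e_{\cR_v}$ and $\lambda(\cR)=\prod_{v\in T}\lambda(\cR_v)$. The normalized height of the Heegner point on $X_\cR$ is
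\[
\hgt(\cR)=\frac{\langle P_\chi(e_\cR\varphi_1),P_{\chi^{-1}}(e_\cR\varphi_2)\rangle}{(e_\cR\varphi_1,e_\cR\varphi_2)_\cR}
\]
if $\lambda(\cR)\neq0$. If $\lambda(\cR)=0$, then $e_\cR\varphi_1=0$ and we put $\hgt(\cR)=0$.

\begin{thm}\label{thm:GZ}
With no condition on $N$, $K$ and $c$, we have
\[
C_c\cdot\EE_\cR\bigl[\hgt(\cR)\bigr]=(L^*)'(1)\prod_v\kappa_v,
\]
where
\[
\kappa_v=\begin{cases}
2&\text{if $v$ is ramified in $K$ and $n_v>2m_v$},\\
1+q_v^{-1}&\text{if $v$ is inert in $K$ and $n_v>2m_v>0$},\\
q_v+1&\text{if $B_v$ is a division algebra and $n_v=2m_v$},\\
1&\text{otherwise}.
\end{cases}
\]
Moreover, if $\lambda(\cR)\ne0$, then $\hgt(\cR)$ is itself a positive multiple of $(L^*)'(1)$.
\end{thm}
\begin{proof}
By the reciprocity law, $P_\chi(t\varphi)=\chi(t)^{-1}P_\chi(\varphi)$ for $t\in\hat K^\times$. So $P_\chi$ factors through the projection onto the $\chi_v^{-1}$-eigenline at each $v\in T$. This line is spanned by the $v$-component of $\varphi_1$. It follows that
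\[
P_\chi(e_\cR\varphi_1)=\lambda(\cR)P_\chi(\varphi_1),\qquad(e_\cR\varphi_1,e_\cR\varphi_2)_\cR=\lambda(\cR)(\varphi_1,\varphi_2)_\cR,
\]
and the first identity holds equally for $\varphi_2$ and $\chi^{-1}$.

For $v\in T$ let $a_v=[\cO_{K_v}^\times:\cO_{c,v}^\times]$. We have
\[
\frac{\#G_c}{\#G_{c_1}}=\frac{u_c}{u_{c_1}}\prod_{v\in T}a_v,\qquad\frac{\vol(X_{\cR_0})}{\vol(X_\cR)}=\prod_{v\in T}\frac{\gamma(\cR_v)}{\gamma(\cR_{0,v})}.
\]
The first equality is the class number formula for orders. The second holds because orders of equal level have equal additive volume, and both unit groups contain $\hat\cO_F^\times$. For $v\in T$, the order $\cR_{0,v}=R_{n_v}(K_v)$ is a local ring with the same residue field as $K_v$. Hence $\gamma(\cR_{0,v})=(1-q_v^{-1})a_vq_v^{-m_v}$. Combining these identities gives
\[
C_c\hgt(\cR)=C_{c_1}\frac{\langle P^0_\chi(\varphi_1),P^0_{\chi^{-1}}(\varphi_2)\rangle}{(\varphi_1,\varphi_2)_{\cR_0}}\prod_{v\in T}\frac{a_v\,\gamma(\cR_v)\lambda(\cR_v)}{1-q_v^{-1}}.
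\]
With \eqref{eq:CST}, this proves the last assertion. By Theorem \ref{thm:local}, the average of the factor at $v$ is $\kappa_va_v/\iota_v$. This equals $\kappa_v$ if $v$ is inert and $\kappa_v/2$ if $v$ is ramified. The power of $2$ in \eqref{eq:CST} cancels these denominators and supplies $\kappa_v=2$ at the ramified places of $\Sigma_1\smallsetminus T$.
\end{proof}

\subsection{Proof of Theorem A}
For $v\in T$ choose $\cR_v$ as in Proposition \ref{prop:type}, and put $\cR_v=\cR_{0,v}$ for $v\notin T$. This defines an HPS order $\cR$ of level $N$ with $\cR\cap K=\cO_c$ and $\lambda(\cR)\ne0$. So $P$ has conductor exactly $c$ on $X_\cR$. The table in the Introduction follows from Proposition \ref{prop:type}, Lemma \ref{lem:exceptional} and the description of $\cR_0$.

The vector $e_\cR\varphi_1$ is non-zero and fixed by $\hat\cR^\times$. It is therefore a $\C$-linear combination of non-constant parametrizations $X_\cR\to A$. If $L'(A/K,\chi,1)\neq0$, then by \eqref{eq:CST}
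\[
P_\chi(e_\cR\varphi_1)=\lambda(\cR)P_\chi(\varphi_1)\ne0,
\]
so $P_\chi(\varphi)\neq0$ for one of these parametrizations $\varphi$. If $L'(A/K,\chi,1)=0$, then $P_\chi$ vanishes identically by the formula of Yuan, Zhang and Zhang \cite[\S1.3]{YZZ}, and any of them will do. This proves (1).

Nekov\'a\v r's theorem \cite[Theorem 3.2]{Nek} says that, under the hypothesis on CM in (2), a non-torsion $\chi$-component of a CM point spans the eigenspace in which it lies. So (2) follows from (1).

Finally, suppose that the curve of an order $\cR'$, in any quaternion algebra, uniformizes $A$. Then each local component of the corresponding representation $\pi_A$ has a non-zero vector fixed by $\cR_v'^\times$, and $N$ divides the level of $\cR'$ by Corollary \ref{cor:level}. A Heegner point of conductor $c'$ is defined over $H_{c'}$. If its $\chi$-component is non-zero, then $\chi$ factors through $\Gal(H_{c'}/K)$, and so $c\mid c'$.\qed

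\subsection{Final remarks}
Let $F=\Q$. The following examples compare Theorem A with \cite{LRV}.

\begin{example}
Consider the two missing cases listed in the introduction of \cite{LRV}; in both, $B$ is split at the prime in question. If $\val_3(N)=4$, $3$ is inert and $\val_3(c)=1$, then Proposition \ref{prop:type}(4) gives a non-split Cartan order $\Z_3[y]+9\mathrm M_2(\Z_3)$. The field $\Q_3(y)$ is conjugate to $K_3$ but different from it, and this is why the order of conductor $3$ can embed optimally. If $n=\val_2(N)\ge3$ and $2$ is ramified in $K$, one obtains an Eichler order when $n\le2\val_2(c)+1$, and an order $R_n(L)$ with $L$ ramified otherwise.
\end{example}

\begin{example}\label{ex:ramified}
Let $p$ be odd and ramified in $K$, with $p\nmid c$ and $\val_p(N)=2$, and let $\pi_p$ be a principal series. Any quaternion algebra which uniformizes $A$ is split at $p$. By Corollary \ref{cor:level} and Lemma \ref{lem:dual}(2), an order which uniformizes $A$ and contains $\cO_c$ is equal at $p$ to $R_\nu(K_p)$ for some $\nu\ge2$. This is a local ring with residue field $\Z/p\Z$, so it is neither an Eichler order nor a Cartan order. The class of orders in \cite[Definition 1.3]{LRV} must therefore be enlarged as we have done, even for elliptic curves. This configuration is not among the three considered in the proof of \cite[Lemma 4.11]{LRV}.
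\end{example}

\begin{example}\label{ex:vanish}
Let $E_0/\Q$ be an elliptic curve such that $L(E_0/K,s)$ has a simple zero at $s=1$. Let $p$ be an odd prime of good reduction which is inert in $K$, and let $\mu$ be the quadratic character of conductor $p$. Take $E=E_0\otimes\mu$ and $\chi=\mu\circ\mathrm N_{K/\Q}$. Then $c=p$ and $L(E/K,\chi,s)=L(E_0/K,s)$.

The pair is exceptional at $p$. Eichler orders of level $p^2$ containing $\cO_{c,p}$ exist, and they all belong to the family in \eqref{eq:eichler}. Since $\tau=1$, they all have $\lambda=0$. So on the curve with Eichler level structure at $p$, Heegner points of conductor $p$ exist, but each has trivial $\chi$-component in $E$, although $L'(E/K,\chi,1)\neq0$. Replacing the Eichler order by $R_2(L)$ with $L$ ramified gives a non-zero component at the same level.
\end{example}

Two choices in Theorem A are not given in closed form. The first is the field $L_v$ in cases (3) and (5) of Proposition \ref{prop:type}, together with the decision whether $(\pi_v,\chi_v)$ is exceptional, when $v\mid2$ and $n_v\ge4$ is even. Over $\Q$ this concerns only newforms which are twists of forms of lower level \cite[Theorem 3.9]{HPS2}, and leaves at most seven types. The second is the choice of the optimal embedding within the finite family. Individual embeddings can fail for reasons not visible in the conductors, as the results of \cite{Va,HSY} show. Both choices come down to evaluating $\lambda$ on finitely many orders.

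\end{document}
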